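\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\def\ham{\mathbb H_M}
\def\hamp{\mathbb H_{+}}
\def\hamm{\mathbb H_{-}}
\def\Id{\mathrm{Id}}
\def\one{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\allowdisplaybreaks

\title[Inverses of discrete rough Hilbert transforms]{Inverses of discrete rough Hilbert transforms in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the discrete Hilbert transform along $[m^\alpha]$, truncated to the scales between $M^\theta$ and $M$, where $\alpha>1$ and $0<\theta<1$. We show that the representation theorem of Paluszy\'nski and Zienkiewicz for its resolvent holds exactly when $\theta\ge\alpha-1$. It was known for $\alpha\le1.001$ and $\theta>\alpha-1$. We deduce uniform weak type $(1,1)$ estimates for the resolvent when $\alpha<4/3$. We also show that the untruncated transform is never of weak type $(1,1)$. The main tool is a localized form of the Robert--Sargos spacing theorem.
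\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha>1$ and $0<\theta<1$. For $M\ge2$, the truncated rough Hilbert transform is the operator on $\ell^2(\mathbb Z)$ given by
\begin{equation}\label{ham_def}
\ham f(x)=\sum_{\substack{M^\theta\le s\le M\\ s\text{ dyadic}}}\ \sum_{m\ge1}\varphi_s\Big(\frac{m^\alpha}{s}\Big)\frac{f(x-[m^\alpha])-f(x+[m^\alpha])}{m}.
\end{equation}
Here $\varphi_s\in C_c^\infty(\frac12,2)$, and each $C^k$ norm of $\varphi_s$ is bounded uniformly in $s$. We identify convolution operators with their kernels and write
\[
\|K\|_{CZ}=\sup_y\sum_{|x|\ge2|y|}|K(x-y)-K(x)|.
\]
Christ \cite{C} showed that certain algebras of rough singular integrals on $\mathbb R^d$ are closed under inversion. Paluszy\'nski and Zienkiewicz found the following discrete counterpart.

\begin{theorem*}[\cite{PZ1}]
Let $1<\alpha\le1.001$, $\alpha-1<\theta<1$ and $\lambda\in\mathbb C$. If
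\begin{equation}\label{hyp}
\|(\lambda\,\Id+\ham)^{-1}\|_{\ell^2\to\ell^2}\le C_I
\end{equation}
for all large $M$, then for all large $M$, with $C$ independent of $M$,
\begin{equation}\label{rep}
\begin{gathered}
(\lambda\,\Id+\ham)^{-1}=\lambda_I\,\Id+\beta_I\,\ham+K,\\
|\lambda_I|+|\beta_I|+\|K\|_{\ell^2\to\ell^2}+\|K\|_{CZ}\le C.
\end{gathered}
\end{equation}
\end{theorem*}

For these $\alpha$ they also showed that the conclusion can fail when $\theta<\alpha-1$. Our main result removes the restriction that $\alpha$ be close to $1$ and settles the critical case $\theta=\alpha-1$.

\begin{theorem}\label{main}
Let $1<\alpha<2$ and $\alpha-1\le\theta<1$. If $M\ge2$ and $\lambda\in\mathbb C$ satisfy \eqref{hyp}, then $|\lambda|\ge1/C_I$ and
\[
(\lambda\,\Id+\ham)^{-1}=\lambda^{-1}\Id-\lambda^{-2}\,\ham+K,\qquad \|K\|_{\ell^2\to\ell^2}+\|K\|_{CZ}\le C,
\]
where $C$ depends only on $\alpha$, $\theta$, $C_I$ and the bounds for $\varphi_s$. For every other pair $\alpha>1$, $0<\theta<1$ there are $\varphi_s$ and $\lambda$ for which \eqref{hyp} holds and \eqref{rep} fails (see Theorem \ref{sharp}).
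\end{theorem}

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{main},
\[
\|(\lambda\,\Id+\ham)^{-1}\|_{\ell^p\to\ell^p}\le\frac{C}{p-1},\qquad 1<p\le2.
\]
If $\alpha<4/3$, then also $\|(\lambda\,\Id+\ham)^{-1}\|_{\ell^1\to\ell^{1,\infty}}\le C$.
\end{corollary}

Let us compare this with the work that followed \cite{PZ1}. The paper \cite{PZ2} expands the resolvent to second order for a special family of operators \eqref{ham_def} with $\theta$ slightly below $\alpha-1$. The uniform weak type $(1,1)$ of $\ham$ for fixed $\theta$ is treated in \cite{PZ2}, and that of its maximal truncations in \cite{PZ3}. Both papers assume $\alpha\le1.001$, as did Urban and Zienkiewicz \cite{UZ} in their weak type estimate for the maximal averages along $[m^\alpha]$. For those averages the range was extended to $\alpha<30/29$ by Mirek \cite{M} and to $\alpha<7/6$ by Krause and Sun \cite{KS}.

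All these papers use pointwise estimates for the number of solutions of $[m^\alpha]-[n^\alpha]=x$. For Theorem \ref{main} we need only mean square estimates, which we prove for all $\alpha<2$ by the method of Robert and Sargos \cite{RS}. We also answer, in the negative, the question mentioned in \cite{PZ1} and \cite{PZ3} of whether the weak type estimate for $\ham$ survives without the truncation.

\section{Main Theorem}

We write $e(t)=e^{2\pi it}$, $\hat g(\xi)=\sum_xg(x)e(-x\xi)$, $\check g(x)=g(-x)$ and $\nabla g(x)=g(x)-g(x-1)$. Products and powers of kernels are convolutions, and $\|g\|_p$ is the $\ell^p$ norm of the kernel $g$. Sums over $s$ run over the dyadic numbers in $[M^\theta,M]$, and $N_s=s^{1/\alpha}$. Constants implied by $\lesssim$ and $\asymp$ may depend on the fixed parameters, but not on $M$ or on the scales.

We prove Theorem \ref{main} through a second order expansion, valid for a larger range of $\theta$. It extends the expansion in \cite{PZ2}.

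\begin{theorem}\label{second}
Let $1<\alpha<2$ and $1-1/\alpha\le\theta<1$, and assume \eqref{hyp}. Then $|\lambda|\ge1/C_I$ and
\[
(\lambda\,\Id+\ham)^{-1}=\lambda^{-1}\Id-\lambda^{-2}\,\ham+\lambda^{-3}\,\ham^2+K,
\]
where $\|K\|_{\ell^2\to\ell^2}+\|K\|_{CZ}\le C$, with $C$ as in Theorem \ref{main}.
\end{theorem}

\begin{theorem}\label{weak}
If $1<\alpha<4/3$ and $0<\theta<1$, then $\ham$ is of weak type $(1,1)$ uniformly in $M$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $\alpha>1$ and $0<\theta<\min\{1,\alpha-1\}$. There are real functions $\varphi_s$ and a sequence $M_j\to\infty$ with the following property. If $\lambda$ satisfies \eqref{hyp} along $M=M_j$, then \eqref{rep} does not hold along this sequence for any $C$. If $\alpha<2$, then moreover, for large $M=M_j$ and $p=1+1/\log M$,
\begin{align*}
\|(\lambda\,\Id+\ham)^{-1}\|_{\ell^p\to\ell^p}&\gtrsim(p-1)^{-2},\\
\|(\lambda\,\Id+\ham)^{-1}\|_{\ell^1\to\ell^{1,\infty}}&\gtrsim\log M.
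\end{align*}
\end{theorem}

\begin{theorem}\label{full}
For every $\alpha>1$ the operator
\[
\mathbb Hf(x)=\sum_{m\ge1}\frac{f(x-[m^\alpha])-f(x+[m^\alpha])}{m}
\]
fails to be of weak type $(1,1)$.
\end{theorem}

\noindent{\bf Remarks.}

(i) For real $\varphi_s$ the multiplier of $\ham$ is purely imaginary. So \eqref{hyp} holds for every $\lambda\notin i\mathbb R$, with $C_I=1/|\mathrm{Re}\,\lambda|$.

(ii) We do not know whether Theorem \ref{weak} holds for $4/3\le\alpha<2$. By Theorem \ref{main}, this is all that is missing for the weak type of the resolvent in that range. The exponent $4/3$ comes from van der Corput's second derivative estimate, and we do not claim that it is optimal.

(iii) The bound in Theorem \ref{weak} cannot be uniform in $\theta$. Indeed, take $M^\theta=2$ and $\varphi_s=\varphi$, where $\sum_{j\in\mathbb Z}\varphi(2^jt)=1$ for $t>0$. As $M\to\infty$, the kernels $\ham$ converge pointwise to $\mathbb H$ minus a finitely supported kernel, and Theorem \ref{full} applies.

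\smallskip
We split $\ham$ into a smooth and a rough part. Put $q_s(t)=\varphi_s(t/s)/(\alpha t)$ and define a measure on $\mathbb R$ by
\[
\nu_s=\sum_{m\ge1}\varphi_s\Big(\frac{m^\alpha}s\Big)\frac{\delta_{m^\alpha}}m-q_s(t)\,dt .
\]
The second term is the first one with the sum over $m$ replaced by an integral. For $x\in\mathbb Z$ let
\[
P_s(x)=\int_x^{x+1}q_s(t)\,dt,\qquad R_s(x)=\nu_s\big([x,x+1)\big),\qquad \mu_s=P_s+R_s .
\]
Then
\[
\ham=P+R,\qquad P=\sum_s(P_s-\check P_s),\qquad R=\sum_s(R_s-\check R_s).
\]
The kernels $\mu_s,P_s,R_s$ are supported in $[0,2s]$. The kernel $\mu_s$ has $O(N_s)$ atoms of size $O(1/N_s)$, and $|P_s|\lesssim1/s$. Hence
\[
\|R_s\|_1\lesssim1,\qquad\|R_s\|_2^2\lesssim1/N_s,\qquad\|R\|_1+\|\ham\|_1\lesssim\log M .
\]

\begin{definition}
A kernel $Q$, depending on $M$, is called smooth if $\hat Q\in C^2(\mathbb R/\mathbb Z)$ and
\[
|\xi^j\hat Q^{(j)}(\xi)|\lesssim(1+M^\theta|\xi|)^{-2},\qquad|\xi|\le\tfrac12,\quad j=0,1,2 .
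\]
\end{definition}

Sums and products of smooth kernels are smooth. The following estimates, proved in the next section, allow us to invert $\lambda\,\Id+\ham$ by a Neumann series in $\ell^1$.

\begin{proposition}\label{key}
Let $1<\alpha<2$ and $1-1/\alpha\le\theta<1$. The kernel $P$ is smooth, and there is $c>0$ such that for every smooth $Q$
\begin{gather}
\|Q\|_{\ell^2\to\ell^2}+\|Q\|_{CZ}+\|QR\|_1\lesssim1,\label{k1}\\
\|R^2\|_1\lesssim M^{(\alpha-1-\theta)/(2\alpha)}+M^{-c},\label{k2}\\
\|QR^2\|_1+\|R^3\|_1\lesssim M^{-c}.\label{k3}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{second}]
Condition \eqref{hyp} says that $|\lambda+\hat P+\hat R|\ge1/C_I$. At $\xi=0$ this gives $|\lambda|\ge1/C_I$. If $M$ is bounded, then $\hat K$ is bounded in $C^1$, so $\|K\|_1\lesssim1$. Thus we may assume that $M$ is large.

By \eqref{k3} we have $\|\hat R\|_\infty\lesssim M^{-c/3}$, so $|\lambda+\hat P|\ge1/(2C_I)$. Let $W=(\lambda\,\Id+P)^{-1}$. By the chain rule, the kernels $Q_k=W^k-\lambda^{-k}\Id$, $1\le k\le4$, are smooth. So \eqref{k1} and \eqref{k3} give
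\[
\|WR\|_1\lesssim\log M,\qquad\|W^3R^3\|_1+\|W^4R^3\|_1\lesssim M^{-c}\log M .
\]
Therefore
\[
(\Id+WR)^{-1}=(\Id-WR+W^2R^2)\sum_{n\ge0}(-W^3R^3)^n
\]
has $\ell^1$ norm $O(\log^2M)$. We have
\[
(\lambda\,\Id+\ham)^{-1}=W-W^2R+W^3R^2-W^4R^3(\Id+WR)^{-1}.
\]
Subtracting $\lambda^{-1}\Id-\lambda^{-2}(P+R)+\lambda^{-3}(P+R)^2$, we find
\begin{multline*}
K=(Q_1+\lambda^{-2}P-\lambda^{-3}P^2)-(Q_2+2\lambda^{-3}P)R\\
+Q_3R^2-W^4R^3(\Id+WR)^{-1}.
\end{multline*}
The first term is smooth, and the other three are bounded in $\ell^1$. Since $\|g\|_{\ell^2\to\ell^2}+\|g\|_{CZ}\le3\|g\|_1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{second} applies because $\alpha-1>1-1/\alpha$. In $\ham^2=P^2+2PR+R^2$ the first term is smooth. For $\theta\ge\alpha-1$ the other two are bounded in $\ell^1$, by \eqref{k1} and \eqref{k2}. So $\lambda^{-3}\ham^2$ can be included in $K$. The last assertion follows from Theorem \ref{sharp} and Remark (i).
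\end{proof}

\section{Lemmas}

For a finite set $B\subset\mathbb Z$ let $r_B(x)=\#\{(b,b')\in B^2:b-b'=x\}$. Put $\alpha_0=\min\{\alpha,2\}$. The next lemma contains the arithmetic information that we need. It is proved in Section 4.

\begin{lemma}\label{energy}
\textup{(i)} Fix $\alpha>1$, $A\ge1$ and $\epsilon>0$. If $N,X\ge1$ and $B\subset\{\pm[m^\alpha]:N/A\le m\le AN\}$, then
\[
\sum_{0<|x|\le X}r_B(x)^2\lesssim\frac X{N^\alpha}\,N^{4-\alpha_0+\epsilon},\qquad
\|r_B\|_2^2=\|\hat\one_B\|_4^4\lesssim N^{4-\alpha_0+\epsilon}.
\]
\textup{(ii)} If $1<\alpha<2$ and $\eta=(2-\alpha)/8$, then $\|\hat R_s\|_4^2\lesssim s^{-1/2-\eta}$.
\end{lemma}

In the rest of this section $1<\alpha<2$ and $1-1/\alpha\le\theta<1$.

\begin{lemma}\label{smooth}
The kernel $P$ is smooth. If $Q$ is smooth, then $\|Q\|_{\ell^2\to\ell^2}+\|Q\|_{CZ}\lesssim1$ and
\begin{equation}\label{QR}
\|Q(R_s-\check R_s)\|_1\lesssim M^{-\theta}s^{1-1/\alpha}.
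\end{equation}
\end{lemma}

\begin{proof}
We have $(P_s-\check P_s)(x)=s^{-1}\phi_s(x/s)$, where the $\phi_s$ are odd and form a bounded subset of $C_c^\infty(\mathbb R)$. Hence the Fourier transform $F$ of this kernel satisfies $|\xi^jF^{(j)}(\xi)|\lesssim\min\{s|\xi|,(s|\xi|)^{-2}\}$ for $j\le2$ and $|\xi|\le\frac12$. Summing over $s\ge M^\theta$ shows that $P$ is smooth.

The bound for $\|Q\|_{CZ}$ is the kernel estimate in the H\"ormander--Mikhlin multiplier theorem. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\|\nabla Q\|_1\lesssim M^{\theta/2}\|\nabla Q\|_2+M^{-\theta/2}\|x\nabla Q(x)\|_2\lesssim M^{-\theta}.
\]
The function $\varphi_s(y^\alpha/s)/y$ has total variation $O(1/N_s)$. Comparing its sums with its integrals, we get $|\nu_s(I)|\lesssim1/N_s$ for every interval $I$. As $R_s-\check R_s$ has sum zero, it equals $\nabla V_s$, where $V_s$ is supported in $[-2s,2s]$ and $|V_s|\lesssim1/N_s$. Thus $\|V_s\|_1\lesssim s^{1-1/\alpha}$, and \eqref{QR} follows from $Q*\nabla V_s=\nabla Q*V_s$.
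\end{proof}

\begin{lemma}\label{product}
There is $c>0$ such that for $M^\theta\le s''\le s'\le s\le M$
\begin{align}
\|R_sR_{s'}\|_1&\lesssim(s^{\alpha-1}/s')^{1/(2\alpha)}+M^{-c},\label{pair}\\
\|R_sR_{s'}R_{s''}\|_1&\lesssim M^{-c}.\label{triple}
\end{align}
The same holds if any of the factors are reflected.
\end{lemma}

\begin{proof}
Put $\epsilon=\theta\eta/2$ and $g^*(x)=\overline{g(-x)}$. If $g$ is supported in $[-4s',4s']$, then
\[
\|R_sg\|_2^2=\sum_{|x|\le8s'}(R_s*R_s^*)(x)\,\overline{(g*g^*)(x)}.
\]
The term $x=0$ equals $\|R_s\|_2^2\|g\|_2^2$. With $B=\operatorname{supp}\mu_s$ we have $|R_s*R_s^*|\lesssim N_s^{-2}r_B+1/s$. So Lemma \ref{energy}(i) gives
\[
\sum_{0<|x|\le8s'}|R_s*R_s^*(x)|^2\lesssim s^{2\epsilon-2}s' .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{basic}
\|R_sg\|_1^2\lesssim s\|R_sg\|_2^2\lesssim s^{1-1/\alpha}\|g\|_2^2+s^{\epsilon}(s')^{1/2}\|\hat g\|_4^2 .
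\end{equation}
The first term carries no factor $s^\epsilon$, which is what allows $\theta=\alpha-1$.

If $g=R_{s'}$ or $g=R_{s'}R_{s''}$, then $\|\hat g\|_4\lesssim\|\hat R_{s'}\|_4$. By Lemma \ref{energy}(ii), the last term of \eqref{basic} is then $\lesssim M^{\epsilon-\theta\eta}=M^{-\epsilon}$. The choice $g=R_{s'}$ gives \eqref{pair}, and also
\[
\|R_sR_{s'}\|_2^2\lesssim(ss')^{-1/\alpha}+M^{-\epsilon}/s\lesssim M^{-2\theta/\alpha}+M^{-\theta-\epsilon}.
\]
Now take $g=R_{s'}R_{s''}$ and apply the last bound to $\|g\|_2^2$. Since $s^{1-1/\alpha}\le M^\theta$, the right side of \eqref{basic} is $\lesssim M^{-\theta(2/\alpha-1)}+M^{-\epsilon}$. This proves \eqref{triple}. Reflections do not affect the argument.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Lemma \ref{smooth} gives \eqref{k1}, after summing \eqref{QR} over $s$. There are $O(\log M)$ scales, and the first term of \eqref{pair} sums geometrically in both $s$ and $s'$. So Lemma \ref{product} gives \eqref{k2} and the bound for $R^3$, with a smaller $c$.

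It remains to consider $Q(R_s-\check R_s)(R_{s'}-\check R_{s'})$ with $s'\le s$. If $s'\le M^{\alpha/2}$ we use \eqref{QR} at the scale $s'$, and otherwise we use \eqref{pair}. Since $\alpha-1<\alpha/2<1$, in both cases the $\ell^1$ norm is bounded by a negative power of $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The Calder\'on--Zygmund operators $K$ and $P$ are of weak type $(1,1)$ and have $\ell^p$ operator norms $O(1/(p-1))$, uniformly in $M$. By Lemma \ref{energy}(ii),
\[
\|\hat R_s\|_\infty^2\le\|R_s^2\|_1\lesssim s^{1/2}\|\hat R_s\|_4^2\lesssim s^{-\eta}.
\]
Interpolation gives $\|R_s\|_{\ell^p\to\ell^p}\lesssim s^{-\eta(1-1/p)}$, and these bounds sum to $O(1/(p-1))$. Now apply Theorems \ref{main} and \ref{weak}.
\end{proof}

\section{Proof of Lemma \ref{energy}}

Let $\beta>1$ and $\beta'=\beta/(\beta-1)$. For $N\ge1$ and $w$ in a bounded subset of $C_c^\infty(0,\infty)$ put
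\[
Z(t)=\frac1N\sum_mw\Big(\frac mN\Big)e\Big(t\Big(\frac mN\Big)^\beta\Big),\qquad
S(t)=Z(t)-\int w(y)e(ty^\beta)\,dy .
\]
Both functions are $O(1)$, and $Z(t)-S(t)=O((1+|t|)^{-2})$. Note that
\begin{equation}\label{nuS}
\hat\nu_s(-\xi)=S(s\xi)\quad\text{for}\quad\beta=\alpha,\quad N=N_s,\quad w(y)=\varphi_s(y^\alpha)/y .
\end{equation}
We start with the smooth form of van der Corput's $B$-process.

\begin{lemma}\label{B}
For $t>0$ and every $n$,
\[
S(t)=\sum_{k\ge1}a_k(t)e(\Phi_k(t))+O_n(N^{-n}),\qquad\Phi_k(t)=-c_\beta(kN)^{\beta'}t^{1-\beta'},
\]
where $c_\beta>0$, $a_k$ is supported in $t\asymp kN$, and $|a_k^{(j)}(t)|\lesssim_jt^{-1/2-j}$. In particular,
\begin{equation}\label{ak}
\sum_k|a_k(t)|^2\lesssim1/N,\qquad\sum_k|a_k(t)|\lesssim t^{1/2}/N .
\end{equation}
\end{lemma}

\begin{proof}
By Poisson summation,
\[
S(t)=\sum_{k\ne0}I(kN/t,t),\qquad I(v,t)=\int w(y)e\big(t(y^\beta-vy)\big)\,dy .
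\]
Choose $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on a neighbourhood of all the values $\beta y^{\beta-1}$, $y\in\operatorname{supp}w$. If $\chi(kN/t)\ne1$, integration by parts gives $I(kN/t,t)=O((t+|k|N)^{-n-2})$. So inserting the factor $\chi(kN/t)$ changes the sum by $O(N^{-n})$.

For $v\in\operatorname{supp}\chi$ the function $y^\beta-vy$ has a single critical point. It is nondegenerate, and the critical value is $-c_\beta v^{\beta'}$ with $c_\beta=(\beta-1)\beta^{-\beta'}$. Stationary phase with a parameter \cite[Section 1.1]{So} gives, for $t\gtrsim1$,
\[
\chi(v)I(v,t)=t^{-1/2}a(v,t)\,e(-c_\beta tv^{\beta'}),\qquad|\partial_v^i\partial_t^ja|\lesssim_{i,j}t^{-j}.
\]
Take $a_k(t)=t^{-1/2}a(kN/t,t)$. For each $t$ only $O(t/N)$ of these are nonzero, which gives \eqref{ak}.
\end{proof}

Write $d_{ij}=(m_i/N)^\beta-(m_j/N)^\beta$. For $\sigma,T>0$ let $\mathcal N_{\beta,A}(N,\sigma,T)$ be the number of quadruples of integers $m_1,\dots,m_4\in[N/A,AN]$ such that
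\[
0<|d_{12}|\le\sigma,\qquad0<|d_{34}|\le\sigma,\qquad|d_{12}-d_{34}|\le1/T .
\]
For $\sigma\asymp1$, estimate \eqref{count} below is due to Robert and Sargos \cite[Theorem 2]{RS}. Fouvry and Iwaniec \cite{FI} obtained an estimate of this kind for differences $|m_1-m_2|\le N^{2/3}$. We need all $\sigma$. We use the idea of \cite{RS} that the $B$-process makes such an estimate improve itself (see also \cite{Hu}), and we keep track of $\sigma$ through the iteration.

\begin{lemma}\label{spacing}
For all $\beta>1$, $A\ge1$ and $\omega>0$,
\begin{gather}
\mathcal N_{\beta,A}(N,\sigma,T)\lesssim N^\omega\sigma\,(N^2+N^4/T),\qquad\sigma,T>0,\label{count}\\
\int_{-T}^T|S(t)|^4\,dt\lesssim TN^{\omega-2},\qquad0<T\le N^2 .\label{fourth}
\end{gather}
\end{lemma}

\begin{proof}
Call $\omega>0$ admissible if \eqref{count} holds for all $\beta$ and $A$, with a constant depending on $\beta,A,\omega$. The count is $O(N^4)$ and vanishes unless $\sigma\gtrsim1/N$, so $3$ is admissible. We show that if $\omega$ is admissible, then \eqref{fourth} holds for this $\omega$, and $\omega/(1+\omega)$ is admissible. The iterates of this map tend to $0$, so the lemma will follow.

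Fix an even, nonnegative $\psi\in C_c^\infty(\mathbb R)$ with $\hat\psi\ge0$, such that $\psi\ge1$ and $\hat\psi\ge1$ on $[-2,2]$. In Steps 1 and 2 we assume $0<T\le N^2$.

\emph{Step 1.} By Lemma \ref{B}, for $t>0$ the function $\psi(t/T)|S(t)|^2$ is the sum of the functions
\[
F_{kl}(t)=\psi(t/T)\,a_k(t)\overline{a_l(t)}\,e\big(\Phi_k(t)-\Phi_l(t)\big)
\]
and of an error $O(N^{-2}\psi(t/T))$. Only $k\asymp l\lesssim T/N\le N$ occur. Given $\tau\gtrsim1/N$ and a large constant $C_1$, write $\sum F_{kl}=F_0+F_1+F_2$. Here $F_0$ contains the terms with $k=l$, $F_1$ those with $0<|k-l|\le C_1\tau k$, and $F_2$ the rest. We claim that
\begin{gather}
|\hat F_0(x)|+|\hat F_2(x)|\lesssim1\quad\text{for }\tau\le|x|\le4\tau,\label{F02}\\
\|F_1\|_{L^2(\mathbb R)}^2\lesssim\tau N^{-1}(T/N)^{1+\omega}.\label{F1}
\end{gather}

The amplitude of $F_{kl}$ is supported in $t\asymp kN$, and its $j$-th derivative is $O((kN)^{-1-j})$. Two integrations by parts give $|\hat F_{kk}(x)|\lesssim(kN\tau)^{-2}\lesssim k^{-2}$. On the support of $F_{kl}$ we have $|\Phi_k'-\Phi_l'|\asymp|k-l|/k$. For the terms of $F_2$ this derivative exceeds $2|x|$ if $C_1$ is large, and two integrations by parts give $|\hat F_{kl}(x)|\lesssim(N|k-l|)^{-2}$. Summation proves \eqref{F02}.

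Next let $L\lesssim T/N$ be dyadic, and let $F_{1,L}$ be the part of $F_1$ with $L\le k<2L$. Put $U=LN$ and $d^*_{kl}=(k/L)^{\beta'}-(l/L)^{\beta'}$. Then $k,l\in[L/A',A'L]$ for a constant $A'$, we have $0<|d^*_{kl}|\le C\tau$, and
\[
\Phi_k(t)-\Phi_l(t)=-c_\beta\,U\,d^*_{kl}\,(t/U)^{1-\beta'}.
\]
Integration by parts gives
\[
\Big|\int F_{kl}\overline{F_{k'l'}}\,dt\Big|\lesssim U^{-1}\big(1+U|d^*_{kl}-d^*_{k'l'}|\big)^{-2}.
\]
Since $\omega$ is admissible and $L^2\lesssim U$,
\begin{align*}
\|F_{1,L}\|_{L^2}^2&\lesssim U^{-1}\sum_{j\ge0}4^{-j}\mathcal N_{\beta',A'}(L,C\tau,2^{-j}U)\\
&\lesssim U^{-1}L^\omega\tau\,(L^2+L^4/U)\lesssim\tau L^{1+\omega}/N .
\end{align*}
Adding the norms over $L$ proves \eqref{F1}.

If $\tau$ is a large constant, then $F_2=0$. Also $|F_0|\lesssim1/N$ by \eqref{ak}. Thus \eqref{F1} gives \eqref{fourth} for the integral over $t>0$. For $t<0$ we replace $w$ by $\bar w$.

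\emph{Step 2.} We claim that
\begin{equation}\label{step}
\mathcal N_{\beta,A}(N,\sigma,T)\lesssim\sigma\big(N^4/T+N^2(T/N)^\omega\big).
\end{equation}
For any $\tau>0$ there are $O(\tau N^2)$ pairs with $0<|d_{12}|\le\tau$. So the quadruples with $\min\{|d_{12}|,|d_{34}|\}\le2/T$ contribute $\lesssim\min\{\sigma,1/T\}^2N^4\le\sigma N^4/T$. In the remaining quadruples $d_{12}$ and $d_{34}$ have the same sign, and by symmetry we may assume that it is positive. Then both lie in $[\tau,3\tau]$ for some $\tau\in2^{\mathbb Z}$ with $1/T\le\tau\le\sigma$ and $\tau\gtrsim1/N$. Let $\mathcal N_\tau$ be the number of these quadruples.

Take $w\ge0$ with $w=1$ on $[1/A,A]$, and let $F(t)=\psi(t/T)|Z(t)|^2$. Then
\[
\hat F(x)=\frac T{N^2}\sum_{m_1,m_2}w\Big(\frac{m_1}N\Big)w\Big(\frac{m_2}N\Big)\hat\psi\big(T(x-d_{12})\big)
\]
is a sum of nonnegative terms. Each quadruple counted by $\mathcal N_\tau$ contributes at least $T^2N^{-4}$ to $\hat F(x)^2$ on the interval $[d_{12},d_{12}+1/T]\subset[\tau,4\tau]$. Hence
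\[
\mathcal N_\tau\le\frac{N^4}T\int_\tau^{4\tau}\hat F(x)^2\,dx .
\]
The function $|Z|^2-|S|^2$ has $L^1$ norm $O(1)$, and so does the error term in Step 1. Moreover $|S|^2$ is even. By \eqref{F02} we therefore have $\hat F(x)\lesssim1+|\hat F_1(x)|+|\hat F_1(-x)|$ on $[\tau,4\tau]$. Plancherel's theorem and \eqref{F1} give
\[
\mathcal N_\tau\lesssim\tau\big(N^4/T+N^2(T/N)^\omega\big).
\]
Summing over $\tau$ proves \eqref{step}.

\emph{Step 3.} Let $\omega'=\omega/(1+\omega)$ and $T_0=N^{2-\omega'}$, so that $(T_0/N)^\omega=N^{\omega'}$. For $T\le T_0$, estimate \eqref{step} gives \eqref{count} with exponent $\omega'$. For $T>T_0$ the count is at most $\mathcal N_{\beta,A}(N,\sigma,T_0)\lesssim\sigma N^{2+\omega'}$. So $\omega'$ is admissible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}\textup{(i)}]
Suppose first that $B$ consists of positive numbers. Then the first sum is at most $\mathcal N_{\alpha,A}(N,2X/N^\alpha,N^\alpha/2)$, and \eqref{count} applies. Taking $X=(AN)^\alpha$ and adding $r_B(0)^2\lesssim N^2$ gives the second estimate.

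For general $B$ the second estimate follows by the triangle inequality in $L^4$. It implies the first one when $X\gtrsim N^\alpha$. For smaller $X$ only pairs of elements with the same sign contribute, and these have been treated.
\end{proof}

For part (ii) we smooth out the integer part. Fix a Schwartz function $\kappa\ge0$ with $\int\kappa=1$ and $\operatorname{supp}\hat\kappa\subset[-1,1]$. Let $\Psi$ be the convolution of $\kappa$ with $(1+|t|)^{-2}$, so that $\Psi(t)\asymp(1+|t|)^{-2}$. For $H\ge1$ put
\[
\chi_H=\one_{[0,1)}*H\kappa(H\,\cdot),\qquad\rho_H(t)=C\Psi(Ht)+C\Psi(H(t-1)).
\]
For a suitable $C$ we have $|\one_{[0,1)}-\chi_H|\le\rho_H$ everywhere. Both Fourier transforms are supported in $[-H,H]$, with $|\hat\chi_H|\le1$ and $|\hat\rho_H|\lesssim1/H$. Define
\[
R_{s,H}(x)=\int\chi_H(t-x)\,d\nu_s(t),\qquad x\in\mathbb Z .
\]
By Poisson summation,
\begin{equation}\label{poisson}
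\hat R_{s,H}(\xi)=\sum_{j\in\mathbb Z}\hat\nu_s(\xi+j)\,\hat\chi_H(-\xi-j).
\end{equation}

Fix $\tilde\varphi\in C_c^\infty(0,\infty)$ with $\tilde\varphi\ge|\varphi_s|$ for all $s$. Define $\tilde q_s$ and $\tilde\nu_s$ using $\tilde\varphi$ in place of $\varphi_s$. Then $|\nu_s|\le\tilde\nu_s+2\tilde q_s\,dt$, and therefore
\begin{equation}\label{major}
|R_s-R_{s,H}|\le G+E,
\end{equation}
where
\[
G(x)=\int\rho_H(t-x)\,d\tilde\nu_s(t),\qquad E(x)=2\int\rho_H(t-x)\,\tilde q_s(t)\,dt .
\]
We have $\|E\|_1\lesssim1/H$ and $\|E\|_\infty\lesssim1/(sH)$. The function $\hat G$ is given by \eqref{poisson} with $\tilde\nu_s,\rho_H$ in place of $\nu_s,\chi_H$.

\begin{proof}[Proof of Lemma \ref{energy}\textup{(ii)}]
Let $N=N_s$ and $H=N^{(2-\alpha)/8}$. Then $sH\le N^2$. By \eqref{poisson}, H\"older's inequality, \eqref{nuS} and \eqref{fourth},
\[
\|\hat R_{s,H}\|_4^4\lesssim H^3\int_{-H}^H|\hat\nu_s|^4\,d\xi\lesssim H^4N^{\omega-2}=N^\omega H^{-4}s^{-1}.
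\]
The same bound holds for $\hat G$, and $\|\hat E\|_4^4\le\|E\|_1^3\|E\|_\infty\lesssim H^{-4}s^{-1}$. If $|g|\le g_1$, then $\|\hat g\|_4^2=\|g*g\|_2\le\|g_1*g_1\|_2=\|\hat g_1\|_4^2$. So \eqref{major} gives
\[
\|\hat R_s\|_4^4\lesssim s^{-1}N^{\omega-(2-\alpha)/2}.
\]
As $\alpha<2$, this is $O(s^{-1-2\eta})$ for small $\omega$.
\end{proof}

We record one more consequence of \eqref{major}. By Lemma \ref{B},
\[
|\hat G(0)|\lesssim\max_{|j|\le H}|\hat{\tilde\nu}_s(j)|\lesssim(sH)^{1/2}/N_s .
\]
Summing \eqref{major} over $x$, we obtain
\begin{equation}\label{l1err}
\|R_s-R_{s,H}\|_1\lesssim1/H\qquad\text{for }1\le H\le N_s^{(2-\alpha)/3}.
\end{equation}

\section{Proof of Theorem \ref{weak}}

We follow the scheme of \cite{C1}, \cite{UZ} and \cite[Appendix]{PZ2}; compare also \cite{STW}. We split $f$ according to its size as in \cite{PZ3}. To enlarge the range of $\alpha$, we replace $R_s$ by $R_{s,H}$, with $H$ adapted to the size of $f$, and then use the following estimate on the real line.

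\begin{lemma}\label{ortho}
For $H\ge1$ and finitely supported functions $g_s$ on $\mathbb Z$,
\[
\int_{-H}^H\Big|\sum_s\hat\nu_s\hat g_s\Big|^2d\xi\lesssim H\sum_s\frac{\|g_s\|_2^2}{N_s}+H^{3/2}M^{1/2-2\theta/\alpha}\Big(\sum_s\|g_s\|_1\Big)^2 .
\]
\end{lemma}

\begin{proof}
By conjugation it suffices to treat negative frequencies, which we write as $-\xi$ with $0<\xi\le H$. Let $\alpha'=\alpha/(\alpha-1)$. By \eqref{nuS} and Lemma \ref{B},
\[
\hat\nu_s(-\xi)=\sum_{k\ge1}b_{s,k}(\xi)\,e(-c_\alpha k^{\alpha'}\xi^{1-\alpha'})+O(1/N_s).
\]
The phase does not depend on $s$. The amplitude $b_{s,k}$ is supported in $\xi\asymp kN_s/s$, and $|b_{s,k}^{(j)}(\xi)|\lesssim(s\xi)^{-1/2}\xi^{-j}$. The errors $O(1/N_s)$ are absorbed by the last term in the lemma. We expand the square of the remaining sum in the indices $k$ and $l$.

For given $k$ and $\xi$, only $O(1)$ scales $s$ have $b_{s,k}(\xi)\ne0$. By \eqref{ak}, the terms with $k=l$ therefore add up to $\lesssim\sum_s|\hat g_s(-\xi)|^2/N_s$. This gives the first term in the lemma.

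By symmetry it remains to consider $k>l$. After expanding $\hat g_s$ and $\hat g_{s'}$, we must bound, uniformly in $x$, the integrals
\[
I_{kl}=\int_0^Hb_{s,k}(\xi)\overline{b_{s',l}(\xi)}\,e\big(x\xi-c_\alpha(k^{\alpha'}-l^{\alpha'})\xi^{1-\alpha'}\big)\,d\xi .
\]
On the support we have $\xi\asymp\xi_0=kN_s/s$. The supremum and the total variation of the amplitude are $\lesssim(ss')^{-1/2}\xi_0^{-1}$. Since $(k/\xi_0)^{\alpha'-1}=N_s$, the second derivative of the phase has modulus $\gtrsim(k-l)N_s\xi_0^{-2}$. Van der Corput's lemma for integrals \cite[Chapter VIII, Section 1.2]{St} gives $|I_{kl}|\lesssim(ss'N_s(k-l))^{-1/2}$. Only $k\lesssim Hs/N_s$ and $l\lesssim Hs'/N_{s'}$ occur, so
\[
\sum_{k>l}|I_{kl}|\lesssim\frac{H^{3/2}(s')^{1/2}}{N_sN_{s'}}\le H^{3/2}M^{1/2-2\theta/\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
For any $\theta_0\in(0,1)$, the range $[M^\theta,M]$ is covered by a bounded number of ranges $[L^{\theta_0},L]$. So we may assume that $\theta>3\alpha/4$. Then $\delta=2\theta/\alpha-3/2$ lies in $(0,\frac12)$. The kernel $\ham$ is supported in $[-2M,2M]$, so we may also assume that $f$ is supported in an interval of length $M$. By homogeneity it suffices to prove
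\[
\#\{|\ham f|>3\}\lesssim\|f\|_1 .
\]
This is trivial if $\|f\|_1\ge M$, so let $\|f\|_1\le M$. Put $f^s=f\one_{\{|f|>N_s\}}$ and $f_s=f-f^s$. Then
\begin{align*}
\ham f&=P*f+\sum_s(\mu_s-\check\mu_s)*f^s-\sum_s(P_s-\check P_s)*f^s\\
&\qquad+\sum_s(R_s-\check R_s)*f_s=I+II-III+IV .
\end{align*}
The operator $P$ is of weak type $(1,1)$ by Lemma \ref{smooth}. The support of $II$ has $\lesssim\sum_sN_s\#\{|f|>N_s\}\lesssim\|f\|_1$ points.

For $III$, let $J$ run over the maximal dyadic intervals on which the average of $|f|$ exceeds $1$, and let $\Omega$ be their union. Then $|\Omega|\le\|f\|_1$ and $\|f\one_J\|_1\le2|J|$, and each $f^s$ is supported in $\Omega$. Let $\mathcal E$ be the operator of averaging over each $J$. The function $(P_s-\check P_s)*((f^s-\mathcal Ef^s)\one_J)$ is supported in $5J$ if $s<|J|$, and otherwise has $\ell^1$ norm $\lesssim|J|s^{-1}\|f\one_J\|_1$. So, outside $\bigcup5J$, the sum of these functions has $\ell^1$ norm $\lesssim\|f\|_1$.

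For $u\in\ell^2$ let $P_*u=\sup_r|\sum_{s\le r}(P_s-\check P_s)*u|$. Cotlar's inequality gives $\|P_*u\|_2\lesssim\|u\|_2$. For each $y$, the scales with $f^s(y)\ne0$ form an initial segment. Hence
\begin{align*}
\Big|\Big\langle\sum_s(P_s-\check P_s)*\mathcal Ef^s,\bar u\Big\rangle\Big|&\le\sum_{y\in\Omega}|f(y)|\,\mathcal E(P_*u)(y)\\
&\le2\sum_{y\in\Omega}P_*u(y)\lesssim\|f\|_1^{1/2}\|u\|_2 .
\end{align*}
By duality and Chebyshev's inequality, $\#\{|III|>1\}\lesssim\|f\|_1$.

For $IV$ it suffices, by reflection, to consider $\sum_sR_s*f_s$. Let $D_0$ be the largest dyadic number not exceeding $M^{\delta/2}$. Write $f_s=\sum_Df_{s,D}$, with $D$ dyadic and $1\le D\le D_0$, where
\[
f_{s,D}=f\one_{\{N_s/(2D)<|f|\le N_s/D\}}\ \ (D<D_0),\qquad f_{s,D_0}=f\one_{\{|f|\le N_s/D_0\}} .
\]
For fixed $D<D_0$ the supports of the $f_{s,D}$ have bounded overlap, and the number of scales is $O(\log2D_0)$. So for every $D$
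\[
\sum_s\|f_{s,D}\|_1\lesssim\log(2D)\,\|f\|_1 .
\]
Take $H=D^{1/4}$ and $u_D=\sum_sR_{s,H}*f_{s,D}$. Since $H\le M^{1/16}$ and $N_s^{(2-\alpha)/3}\ge M^{1/6}$, estimate \eqref{l1err} applies and gives
\[
\Big\|\sum_sR_s*f_s-\sum_Du_D\Big\|_1\lesssim\sum_DD^{-1/4}\log(2D)\,\|f\|_1\lesssim\|f\|_1 .
\]
By \eqref{poisson}, the Cauchy--Schwarz inequality and Lemma \ref{ortho},
\begin{align*}
\|u_D\|_2^2&\lesssim H^2\sum_s\frac{\|f_{s,D}\|_2^2}{N_s}+H^{5/2}M^{-1-\delta}\log^2(2D)\,\|f\|_1^2\\
&\lesssim D^{-1/2}\log^2(2D)\,\|f\|_1 .
\end{align*}
Here we used $|f_{s,D}|\le N_s/D$, $\|f\|_1\le M$ and $M^{-\delta}\le D^{-2}$. Thus $\|\sum_Du_D\|_2^2\lesssim\|f\|_1$, and Chebyshev's inequality completes the proof.
\end{proof}

\section{Counterexamples}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use two blocks of scales, as in \cite[Section 5]{PZ1}. Fix $\vartheta$ with
\[
\max\{\theta,1-1/\alpha\}<\vartheta<\min\{1,\alpha-1\}.
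\]
Fix also a small $\delta>0$, a nonzero $\varphi\ge0$ in $C_c^\infty(1,2)$, and a sequence $M_j\ge2$ with $M_{j+1}^\theta>M_j$. Put $\varphi_s=\varphi$ if $s$ lies in $[M_j^\vartheta,M_j^{\vartheta+\delta}]$ or in $[M_j^{1-\delta^2},M_j]$ for some $j$, and $\varphi_s=0$ otherwise.

Let $M=M_j$ be large. Then $\ham=\hamm+\hamp$, according to the two ranges, and
\[
\|\hamm\|_1\asymp\delta\log M,\qquad\|\hamp\|_1\asymp\delta^2\log M,
\]
with constants independent of $\delta$. Let $B_\pm$ be the support of $\mathbb H_\pm$, and put
\[
r_\pm=r_{B_\pm},\qquad n_+=M^{1/\alpha},\qquad n_-=M^{\vartheta/\alpha},\qquad X=5M^{\vartheta+\delta}.
\]
We write $\lessapprox$ for inequalities that hold up to a factor $M^{C\delta}$, with $C=C(\alpha)$. Thus $|B_\pm|\lessapprox n_\pm$ and $|\mathbb H_\pm|\lessapprox1/n_\pm$. Applying Lemma \ref{energy}(i) at each of the $O(\log M)$ scales, we get
\begin{equation}\label{rpm}
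\begin{gathered}
\|r_\pm\|_2\lessapprox n_\pm^{2-\alpha_0/2},\\
\Big(\sum_{0<|x|\le X}r_+(x)^2\Big)^{1/2}\lessapprox(n_-/n_+)^{\alpha/2}\,n_+^{2-\alpha_0/2}.
\end{gathered}
\end{equation}

Call a pair $(b,b')\in B_+\times B_-$ bad if $|b+b'-c-c'|\le1$ for some other pair $(c,c')\in B_+\times B_-$. The points of $B_-$ are more than $1$ apart, so in that case $0<|b-c|\le X$. Hence the number of bad pairs is at most
\[
\sum_{0<|x|\le X}r_+(x)\big(r_-(x-1)+r_-(x)+r_-(x+1)\big).
\]
By \eqref{rpm},
\[
\sum_{(b,b')\text{ bad}}|\hamp(b)\hamm(b')|\lessapprox(n_-/n_+)^{\alpha/2}(n_+n_-)^{1-\alpha_0/2}.
\]
The right side equals $M^{(\vartheta+1-\alpha)/\alpha}$ if $\alpha<2$, and $M^{(\vartheta-1)/2}$ if $\alpha\ge2$. So for small $\delta$ the sum tends to $0$.

If $(b,b')$ is not bad and $x=b+b'$, then the kernel $\hamp\hamm$ equals $\hamp(b)\hamm(b')$ at $x$ and vanishes at $x-1$. The kernel $\hamm^2$ vanishes at both points. These points $x$ are distinct, so for small $\delta$
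\begin{equation}\label{lower}
\begin{aligned}
\min\{\|\ham^2\|_1,\|\nabla\ham^2\|_1\}&\ge2\|\hamp\|_1\|\hamm\|_1-2\|\hamp\|_1^2-o(1)\\
&\gtrsim\log^2M .
\end{aligned}
\end{equation}

Let $T=(\lambda\,\Id+\ham)^{-1}$ and suppose that \eqref{rep} holds. Put $K'=\lambda_I\Id+K$. Taking $y=1$ in the definition of $\|K\|_{CZ}$ and using $|K(x)|\le\|K\|_{\ell^2\to\ell^2}$, we get $\|\nabla K'\|_1\lesssim1$. Apply $\nabla$ to the identity
\[
\Id=(\lambda\,\Id+\ham)K'+\lambda\beta_I\ham+\beta_I\ham^2 .
\]
By \eqref{lower} we obtain $|\beta_I|\lesssim1/\log M$. Consequently $\|\nabla T\|_1\lesssim1$.

On the other hand, $\lambda\ne0$ and
\[
T=\lambda^{-1}\Id-\lambda^{-2}\ham+\lambda^{-2}T\ham^2 .
\]
By \eqref{rpm}, $\|\ham^2\|_2=\|\hat{\mathbb H}_M\|_4^2\lessapprox n_-^{-\alpha_0/2}$. Hence
\[
\sum_{x\in B_-}|\nabla(T\ham^2)(x)|\le2C_I|B_-|^{1/2}\|\ham^2\|_2\lessapprox n_-^{(1-\alpha_0)/2},
\]
which tends to $0$ for small $\delta$. On $B_-$ we have $\nabla\ham=\hamm$. It follows that $\|\nabla T\|_1\gtrsim\log M$, a contradiction.

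Finally, let $\alpha<2$ and $p=1+1/\log M$. Apply Theorem \ref{second} with $\vartheta$ in place of $\theta$. The kernels $\Id$, $\ham$ and $K$ in that theorem have $\ell^p$ norms $O(\log M)$. The kernel $\ham^2$ is supported in $[-4M,4M]$, so $\|\ham^2\|_p\gtrsim\|\ham^2\|_1\gtrsim\log^2M$. Thus $\|T\|_{\ell^p\to\ell^p}\gtrsim\log^2M$. The Marcinkiewicz theorem gives
\[
\|T\|_{\ell^p\to\ell^p}\lesssim\big(\|T\|_{\ell^1\to\ell^{1,\infty}}+C_I\big)\log M,
\]
and the last assertion follows.
\end{proof}

The second counterexample rests on the classical fact that averages of independent random variables bounded in weak $L^1$ need not be bounded in weak $L^1$. Widely separated scales of $\mathbb H$ supply the independent variables.

\begin{proof}[Proof of Theorem \ref{full}]
Fix a small $\epsilon>0$ and an integer $L\ge4\epsilon^{-2}$. For a large integer $n$ let $B(n)=\{\pm[m^\alpha]:\epsilon n<m\le n\}$, so that $|B(n)|\ge n$. We claim that for each fixed $z\in\mathbb Z$
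\begin{equation}\label{gamma}
\gamma_n(z)=\frac1{|B(n)|}\sum_{x\ne0}r_{B(n)}(x)\,|\mathbb H(x+z)|\longrightarrow0\qquad(n\to\infty).
\end{equation}
Only $n^{\alpha-1}\lesssim|x|\le2n^\alpha$ contribute. On the part of this range where $X/2<|x|\le X$, the $\ell^2$ norm of $\mathbb H(\cdot+z)$ is $O(X^{-1/(2\alpha)})$. By Lemma \ref{energy}(i), for any $\omega>0$ this part contributes
\[
\lesssim(X/n^\alpha)^{1/2}\,n^{1-\alpha_0/2+\omega}\,X^{-1/(2\alpha)}.
\]
The sum over dyadic $X\lesssim n^\alpha$ is $O(n^{(1-\alpha_0)/2+\omega})$, which proves \eqref{gamma}.

We now choose large integers $n_1<\dots<n_L$ one after another. Put $B_j=B(n_j)$ and $Z_j=2\sum_{l<j}n_l^\alpha$. We take $n_j$ so large that
\begin{enumerate}[(a)]
\item each point of $B_j$ is at distance greater than $Z_j$ from all other points of the support of $\mathbb H$;
\item $\gamma_{n_j}(z)\le L^{-2}\prod_{l<j}|B_l|^{-1}$ for $|z|\le Z_j$.
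\end{enumerate}
Let $g_l(x)=\operatorname{sgn}(x)\one_{B_l}(x)$ and $\Pi=\prod_l|B_l|$. Define
\[
f=\sum_{i=1}^Ln_i\;g_1*\dots*g_{i-1}*g_{i+1}*\dots*g_L .
\]
Then $\|f\|_1\le L\Pi$.

Choose $b_l\in B_l$ independently and uniformly at random, and let $x=b_1+\dots+b_L$. By (a), the $\Pi$ possible choices give distinct values of $x$. We have
\[
\mathbb Hf(x)=\sum_{i=1}^Ln_i\sum_{(b_l')_{l\ne i}}\mathbb H\Big(b_i+\sum_{l\ne i}(b_l-b_l')\Big)\prod_{l\ne i}\operatorname{sgn}b_l',
\]
where $b_l'$ runs over $B_l$. The terms with $b_l'=b_l$ for all $l\ne i$ have the same sign, and their sum has modulus $\sum_iY_i$, where $Y_i=n_i|\mathbb H(b_i)|$. The $Y_i$ are independent, take values in $[1,1/\epsilon]$, and have means at least $\frac12\log\frac1\epsilon$. The variance of their sum is at most $L^2/4$. So with probability at least $\frac34$
\[
\sum_iY_i\ge L\big(\tfrac12\log\tfrac1\epsilon-1\big).
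\]

In any other term, let $j\ne i$ be the largest index with $b_j'\ne b_j$. If $j<i$, the argument of $\mathbb H$ is $b_i+z$ with $0<|z|\le Z_i$, and the term vanishes by (a). If $j>i$, the argument is $b_j-b_j'+z$, where $|z|\le Z_j$ and $z$ depends only on the variables with indices below $j$. Summing the modulus over $b_j'\ne b_j$ and averaging over $b_j$ gives $\gamma_{n_j}(z)$. Since $n_i\le|B_i|$, condition (b) shows that each pair $i<j$ contributes at most $L^{-2}$ in expectation. So, with probability at least $\frac34$, the sum of all these terms has modulus at most $4$.

It follows that $|\mathbb Hf|\ge L(\frac12\log\frac1\epsilon-2)$ on at least $\Pi/2$ points. Therefore
\[
\|\mathbb Hf\|_{\ell^{1,\infty}}\ge\big(\tfrac14\log\tfrac1\epsilon-1\big)\|f\|_1 .
\]
As $\epsilon$ is arbitrarily small, the theorem follows.
\end{proof}

\end{document}
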